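\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\supp}{\mathsf{supp}}

\title{The exact worst case of string searching over three or more letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many letters of a text of length $n$ must be read, in the worst case, to decide whether it contains a given pattern? This question goes back to Rivest. We answer it for every pattern, every $n$, and every alphabet with at least three letters. The answer is an explicit function of the periods of the pattern, and the Boyer--Moore automaton always attains it. The proof sorts the terms of an inclusion--exclusion formula by their underlying partial word. Each partial word contributes $0$ or $\pm1$, and the worst case equals the largest number of letters in a partial word with nonzero contribution. Over two letters, we prove the same formula for every $n$ and all but an exponentially small fraction of patterns.
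\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Searching a text for a fixed word, called the \emph{pattern}, is one of the basic tasks of computing. The algorithm of Knuth, Morris, and Pratt \cite{KMP} does this in a single pass through the text. The algorithm of Boyer and Moore \cite{BM} compares the pattern from right to left, and on typical inputs it leaves much of the text unread.

A natural problem is to determine how much of the text can be left unread in the worst case. For a pattern $p$ of length $m$, let $D_p(n)$ be the number of letters that an optimal algorithm reads on its worst text of length $n$. In 1977, Rivest \cite{rivest} proved that $D_p(n)\geq n-m+1$, and showed that patterns consisting of one repeated letter attain this bound for some $n$. Tuza \cite{tuza} then proved that $D_p(n)=n$ for more than half of all binary patterns once $n$ is large. The strongest results we know of are due to He, Huang, and Sun \cite{HHS}. They prove that $D_p(n)\leq c\lfloor n/c\rfloor$, where $c$ is the greatest common divisor of the periods of $p$, and that equality holds for large $n$ and almost all binary patterns. These results leave open the value of $D_p(n)$ for a general pattern, and also for short texts.

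We approach this problem with an idea from the theory of hyperplane arrangements. Bernardi \cite{bernardi} counts the regions of a deformation of the braid arrangement by a signed sum over trees whose nodes are grouped into boxes. Bisain and Hanson \cite{BH} collect the terms with a common underlying tree. They show that this partial sum factors over certain sequences of nodes, and that merging and splitting boxes reduces each factor to $0$ or $\pm1$. We apply the same reduction to a signed sum over sets of occurrences of a pattern. The largest terms that survive turn out to give both an upper and a lower bound on $D_p(n)$, and the bounds agree whenever the alphabet has at least three letters (Theorem~\ref{thm:main}).

\subsection{Organization and Main Results}
Section~\ref{sec:background} fixes notation and records the signed sum. In Section~\ref{sec:contribution}, we compute the contribution of a partial word to this sum. The largest number of letters in a partial word with nonzero contribution is denoted $L_p(n)$. In Section~\ref{sec:upper}, we show that the Boyer--Moore automaton never reads more than $L_p(n)$ letters. In Section~\ref{sec:merging}, we show that a third letter allows us to isolate a single surviving term. Section~\ref{sec:formula} combines these facts into our main result.

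To state it, let $d$ be the least period of $p$ and let $K=\lfloor m/d\rfloor$. A period is \emph{ir\-reg\-u\-lar} if it is not a multiple of $d$. (We count $m$ itself as a period.)

\begin{thm}[Theorem \ref{thm:main}]\label{thmA}
Suppose that the alphabet has at least three letters, and let $n\geq m$. Then $D_p(n)$ is the largest integer of the form
\begin{equation}\label{eqn:form}
\ell=sm+e_1+\cdots+e_r+ad,
\end{equation}
where $s\geq1$ and $r,a\geq0$ are integers, $e_1,\ldots,e_r$ are irregular periods (not necessarily distinct), and
\begin{equation}\label{eqn:conditions}
a \bmod (K+1)\leq r+s,\qquad \ell+s-1\leq n.
\end{equation}
Moreover, the Boyer--Moore automaton reads at most $D_p(n)$ letters of every text of length $n$.
\end{thm}

In particular, $D_p(n)$ depends only on $n$ and the set of periods. A pattern is called \emph{evasive} if $D_p(n)=n$ for all large $n$. The formula yields a classification of these patterns.

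\begin{thm}[Theorem \ref{thm:eventual}, simplified version]\label{thmB}
Suppose that the alphabet has at least three letters. If $p$ has an irregular period, then $D_p(n)=c\lfloor n/c\rfloor$ for all $n\geq m(m+1)$. A pattern of length at least $2$ is evasive if and only if $c=1$ and its letters are not all equal.
\end{thm}

Finally, in Section~\ref{sec:binary}, we consider alphabets with two letters.

\begin{thm}[Theorem \ref{thm:binary}, simplified version]\label{thmC}
Over two letters, the integer in Theorem~\ref{thmA} is an upper bound on $D_p(n)$. For all but $O(m^62^{m/2})$ of the $2^m$ patterns of length $m$, it equals $D_p(n)$ for every $n\geq m$.
\end{thm}

We do not settle the problem for the remaining binary patterns. Remark~\ref{rem:open} explains where our argument stops.

\section{Background}\label{sec:background}

We fix a finite alphabet $\Sigma$ with at least two letters and a pattern $p=p_1\cdots p_m\in\Sigma^m$, where $m\geq1$. A \emph{window} is a set of $m$ consecutive positions in $[n]=\{1,\ldots,n\}$. An \emph{occurrence} in a word of length $n$ is a window on which that word reads $p$.

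\begin{defn}
A \emph{search algorithm} is a deterministic decision tree which determines whether an unknown text $x\in\Sigma^n$ has an occurrence. At each step, it chooses a position $i$ on the basis of what it has seen and \emph{reads} the letter $x_i$. We denote by $D_p(n)$ the least depth of such a tree.
\end{defn}

\begin{defn}
An integer $e\in[m]$ is a \emph{period} of $p$ if $p_i=p_{i+e}$ for $1\leq i\leq m-e$. Equivalently, two copies of $p$ which start $e$ positions apart agree wherever they overlap. A \emph{period} of a bi-infinite word $V=(V_i)_{i\in\mathbb Z}$ is an integer $h$ such that $V_i=V_{i+h}$ for all $i$.
\end{defn}

The periods of a bi-infinite word form a subgroup of $\mathbb Z$.

\begin{nota}
As in the introduction, $d$ is the least period of $p$, $K=\lfloor m/d\rfloor$, and $c$ is the greatest common divisor of all periods of $p$. We denote by $U$ the bi-infinite word with period $d$ for which $U_1\cdots U_m=p$.
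\end{nota}

We need only the following weak form of the periodicity theorem of Fine and Wilf \cite{FW}.

\begin{lem}\label{lem:periods}\leavevmode
\begin{enumerate}
\item Let $V$ be a bi-infinite word with a period $g>0$. If $V_i=V_{i+h}$ for $g$ consecutive values of $i$, then $h$ is a period of $V$.
\item The periods of $U$ are the multiples of $d$.
\item Every irregular period $e$ of $p$ satisfies $e+d>m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), whether $V_i=V_{i+h}$ depends only on $i$ modulo $g$. For (2), the least positive period of $U$ is at most $d$ and is a period of $p$, so it equals $d$. For (3), suppose that $e$ is a period of $p$ with $e+d\leq m$. Then $U_i=U_{i+e}$ for all $i\in[d]$, so $d$ divides $e$ by (1) and (2).
\end{proof}

\subsection{The Signed Sum}

Let $\Sigma_*=\Sigma\cup\{*\}$, where $*$ is a new symbol which we regard as a blank. A \emph{partial word} on a set $R\subseteq[n]$ is an element $z\in\Sigma_*^R$. Its \emph{support} is $\supp(z)=\{i\in R: z_i\neq *\}$.

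\begin{defn}
The \emph{monomial} $X_z:\Sigma_*^R\to\{0,1\}$ takes the value $1$ on precisely those $x$ which agree with $z$ on $\supp(z)$. Its \emph{degree} is $|\supp(z)|$.
\end{defn}

When $|R|=1$, the monomials are the constant function $1$ and the indicator functions of the letters of $\Sigma$. These form a basis of the functions $\Sigma_*\to\mathbb Q$. Taking tensor products, we see that every function $G:\Sigma_*^R\to\mathbb Q$ is a unique linear combination of monomials. For $G\neq0$, we denote by $\deg G$ the largest degree of a monomial with nonzero coefficient.

Let $F:\Sigma_*^n\to\{0,1\}$ be the function which takes the value $1$ on precisely those partial words with no occurrence. A search algorithm computes the restriction of $F$ to $\Sigma^n$.

\begin{defn}\label{def:contribution}
A \emph{cover} of $z\in\Sigma_*^n$ is a set of occurrences in $z$ whose union is $\supp(z)$. The \emph{contribution} of $z$ is
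$$\kappa(z):=\sum_{C}(-1)^{|C|},$$
where $C$ ranges over the covers of $z$. We denote by $L_p(n)$ the largest value of $|\supp(z)|$ among those $z\in\Sigma_*^n$ with $\kappa(z)\neq0$.
\end{defn}

The partial word consisting only of blanks has contribution $1$, so $L_p(n)$ is well-defined.

\begin{lem}\label{lem:signed}
We have $F=\sum_z\kappa(z)X_z$. In particular, $\deg F=L_p(n)$.
\end{lem}

\begin{proof}
For a window $I$, let $X_I$ be the monomial which tests whether $I$ is an occurrence. Then $F=\prod_I(1-X_I)$. Expand this product and consider the term indexed by a set $C$ of windows. If two members of $C$ prescribe different letters at some position, the term is zero. Otherwise it is $(-1)^{|C|}X_z$, where $z$ is the unique partial word of which $C$ is a cover.
\end{proof}

\section{The Contribution of a Word}\label{sec:contribution}

We now evaluate $\kappa(z)$, following the plan of \cite[Section 3]{BH}: we factor the contribution twice, and then apply a sign-reversing involution to each factor. Cancellation of this kind among overlapping occurrences is familiar from the cluster method of Goulden and Jackson \cite{GJ} and from the chains of Anick \cite{anick}. We include the details because we need to know exactly which words survive.

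\begin{defn}
The \emph{components} of a partial word $z\in\Sigma_*^n$ are its maximal nonempty factors containing no blank. A nonempty word over $\Sigma$ is \emph{covered} if each of its positions lies in an occurrence. If the occurrences in a covered word start at $t_0<t_1<\cdots<t_k$, then its \emph{gap sequence} is $(t_1-t_0,\ldots,t_k-t_{k-1})$.
\end{defn}

\begin{lem}\label{lem:product}
The contribution of a partial word is the product of the contributions of its components. If it is nonzero, then every component is covered.
\end{lem}

\begin{proof}
An occurrence contains no blank, so it lies within one component. A cover of the partial word therefore amounts to a choice of one cover for each component. A component which is not covered has no cover.
\end{proof}

\begin{lem}\label{lem:gaps}
Taking gap sequences is a bijection from the covered words to the finite (possibly empty) sequences in which each entry is either $d$ or an irregular period.
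\end{lem}

\begin{proof}
A covered word is determined by its gap sequence. Each gap is at most $m$, and hence is a period. Suppose that two occurrences start $jd$ positions apart, where $2\leq j\leq K$. Their union then reads $U_1\cdots U_{m+jd}$, so a third occurrence starts between them. Thus each gap is either $d$ or irregular.

Conversely, given such a sequence, place copies of $p$ with the prescribed gaps. Consecutive copies agree where they overlap, and the copies containing a given position are consecutive. We therefore obtain a covered word. An additional occurrence in this word would express one of the prescribed gaps as a sum of two periods. This is impossible for $d$, which is the least period. If an irregular period were such a sum, then one summand would be irregular, and the sum would exceed $m$ by Lemma~\ref{lem:periods}(3).
\end{proof}

\begin{defn}
Consider a covered word with $r$ irregular gaps. These cut its list of occurrences into $r+1$ \emph{runs}. The \emph{size} of a run is the number of gaps inside it, all of which equal $d$. A \emph{boxing} of an integer $a\geq0$ is a sequence of elements of $[K]$ with sum $a$. The entries of a boxing are called \emph{boxes}.
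\end{defn}

\begin{thm}\label{thm:contribution}
Let $x$ be a covered word whose runs have sizes $a_0,\ldots,a_r$. If every $a_j$ is congruent to $0$ or $1$ modulo $K+1$, then $\kappa(x)=\pm1$. Otherwise, $\kappa(x)=0$.
\end{thm}

\begin{proof}
A set $C$ of occurrences is a cover if and only if it contains the first and last occurrences and its consecutive members start at most $m$ positions apart. By Lemma~\ref{lem:periods}(3), an irregular gap and any other gap have sum greater than $m$. Hence a cover contains the occurrences at both ends of every irregular gap. That is, it contains the first and last occurrences of every run.

Within a run, consecutive members of $C$ must be at most $K$ gaps apart, and there is no other condition. A cover thus amounts to a boxing $B_j$ of each $a_j$, and it contains $|B_j|+1$ occurrences from the corresponding run. It follows that
$$\kappa(x)=\prod_{j=0}^r\bigl(-b(a_j)\bigr),\qquad\text{where}\qquad b(a):=\sum_{B\text{ a boxing of }a}(-1)^{|B|}.$$

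To compute $b(a)$, take a boxing and pass over its longest prefix of the form $(1,K,1,K,\ldots,1,K)$. If the remainder is neither empty nor the single box $(1)$, then exactly one of the following applies.
\begin{enumerate}
\item The remainder starts with a box $k\geq2$. We split this box into $1,k-1$.
\item The remainder starts with boxes $1,k$, where $k<K$. We merge these boxes into $k+1$.
\end{enumerate}
These operations preserve the longest prefix of the given form, so they are mutually inverse. Each changes the number of boxes by one. The only boxings left unmatched are $(1,K,\ldots,1,K)$ and $(1,K,\ldots,1,K,1)$. Therefore $b(a)=1$ if $a\equiv0$ modulo $K+1$, $b(a)=-1$ if $a\equiv1$, and $b(a)=0$ otherwise.
\end{proof}

\begin{ex}\label{ex:ababa}
Let $p=\mathtt{ababa}$. The periods are $2$, $4$, and $5$, so $d=K=2$ and the only irregular period is $5$. The covered word $\mathtt{ababababa}$ has a single run, of size $2$. Its covers consist of the two outer occurrences, with or without the middle one. They correspond to the boxings $(1,1)$ and $(2)$, and their signs cancel.
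\end{ex}

\begin{cor}\label{cor:degree}
For $n\geq m$, the number $L_p(n)$ is the largest integer $\ell$ satisfying \eqref{eqn:form} and \eqref{eqn:conditions}.
\end{cor}

\begin{proof}
Suppose that $\kappa(z)\neq0$ and that $z$ has $s\geq1$ components. Let $e_1,\ldots,e_r$ be the irregular gaps in all of these components, and let $a$ be the total number of gaps equal to $d$. Then $\ell=|\supp(z)|$ is given by \eqref{eqn:form}. Consecutive components are separated by at least one blank, so $\ell+s-1\leq n$. There are $r+s$ runs in all. By Lemma~\ref{lem:product} and Theorem~\ref{thm:contribution}, each has size congruent to $0$ or $1$ modulo $K+1$. Hence $a\bmod(K+1)\leq r+s$.

Conversely, suppose that \eqref{eqn:form} and \eqref{eqn:conditions} hold. Then $a$ is a sum of $r+s$ nonnegative integers, each congruent to $0$ or $1$ modulo $K+1$. By Lemma~\ref{lem:gaps}, there are $s$ covered words which together have these run sizes and the irregular gaps $e_1,\ldots,e_r$. Separate these words by single blanks, and append blanks to reach length $n$. The resulting partial word has nonzero contribution and a support of size $\ell$.
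\end{proof}

\section{Contributions and the Boyer--Moore Automaton}\label{sec:upper}

In this section, we prove that $D_p(n)\leq L_p(n)$ over every alphabet. The algorithm we use is the variant of the Boyer--Moore algorithm which remembers every letter it has read. It was described in \cite{KMP}, and is studied further in \cite{BCG}.

\begin{defn}\label{def:BM}
At any stage of a search, a window is \emph{live} if all letters read so far in that window agree with the corresponding letters of $p$. The \emph{Boyer--Moore automaton} repeats the following steps.
\begin{enumerate}
\item If no window is live, stop and report that there is no occurrence.
\item Otherwise, let $A$ be the leftmost live window. If all of $A$ has been read, stop and report the occurrence $A$.
\item Otherwise, read the rightmost unread position of $A$.
\end{enumerate}
\end{defn}

Suppose that the automaton is about to carry out step (3). Let $R$ be the set of unread positions, and let $G:\Sigma_*^R\to\{0,1\}$ be obtained from $F$ by substituting the letters already read. The second half of the next proof is an argument of Nisan and Smolensky, which shows that a certificate meets every monomial of top degree (see \cite{BW}).

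\begin{lem}\label{lem:hit}
The function $G$ is nonzero. Moreover, if $X_z$ has nonzero coefficient in $G$ and has degree $\deg G$, then $\supp(z)$ contains the position $i$ which is about to be read.
\end{lem}

\begin{proof}
The leftmost live window never moves to the left, so no position to the right of $A$ has been read. Hence every live window contains an unread position. This means that $G$ takes the value $1$ on the partial word consisting only of blanks.

We have $G=\prod_B(1-Y_B)$, where $B$ ranges over the live windows and the monomial $Y_B$ tests the positions of $B\cap R$ against $p$. Thus $\supp(z)$ is a union of sets $B\cap R$ with $B$ live. Suppose for a contradiction that $i\notin\supp(z)$. Every live window ends at or after $i$, so a live window which does not contain $i$ starts after $i$. Since $i$ is the largest element of $A\cap R$, it follows that $\supp(z)$ is disjoint from $A$.

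Now substitute into $G$ the letters on $A\cap R$ which make $A$ an occurrence. The result is the zero function. On the other hand, the coefficient of $X_z$ in the result is the sum of the coefficients in $G$ of the monomials $X_{z'}$, where $z'$ is obtained from $z$ by filling in some subset of these letters. Each $z'\neq z$ has a support of size greater than $\deg G$, so its coefficient is zero. Hence the coefficient of $X_z$ in $G$ is zero, a contradiction.
\end{proof}

\begin{prop}\label{prop:upper}
The Boyer--Moore automaton reads at most $L_p(n)$ letters of any text of length $n$.
\end{prop}

\begin{proof}
Before the first read, we have $\deg G=L_p(n)$ by Lemma~\ref{lem:signed}. When a letter is substituted at $i$, a monomial whose support contains $i$ either vanishes or drops in degree. By Lemma~\ref{lem:hit}, this applies to every monomial of top degree. The same lemma shows that $\deg G\geq1$ before each read. The values of $\deg G$ before successive reads therefore form a strictly decreasing sequence of positive integers.
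\end{proof}

\section{Merging Two Letters}\label{sec:merging}

The lower bound will come from an alternating sum of values of $F$. The difficulty is that many words of the same length can have nonzero contribution, and these contributions can cancel one another. To prevent this, we look for two letters which can be identified without identifying any two covered words.

\begin{defn}\label{def:confusing}
Let $\alpha,\beta\in\Sigma$ be distinct. For a finite or bi-infinite word $w$, we denote by $\overline w$ the word obtained by replacing every $\beta$ with $\alpha$. The pair $\{\alpha,\beta\}$ is \emph{confusing} if some irregular period of $p$ is a period of $\overline U$.
\end{defn}

\begin{lem}\label{lem:separate}
Suppose that $\{\alpha,\beta\}$ is not confusing. If $x$ and $y$ are covered words with $\overline x=\overline y$, then $x=y$.
\end{lem}

\begin{proof}
Suppose that $x\neq y$. The two gap sequences are then distinct and have the same sum, so there is a first place at which their entries differ. We may assume that $x$ has the entry $g$ there and that $y$ has the entry $e>g$. Since $e>g\geq d$, Lemma~\ref{lem:gaps} shows that $e$ is irregular.

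Renumber the positions so that the occurrence preceding these gaps, which is common to $x$ and $y$, is $[m]$. Let $V$ be the bi-infinite word with period $e$ for which $V_1\cdots V_m=\overline p$. The occurrences of $y$ starting at $1$ and at $e+1$ show that $\overline y$ agrees with $V$ on $[m+e]$. The word $\overline y=\overline x$ also reads $\overline p$ starting at $g+1$. Hence $V_i=V_{i+g}$ for all $i\in[m]$.

By Lemma~\ref{lem:periods}(1), $g$ is a period of $V$, and therefore so is $h:=\gcd(e,g)$. We have $h\leq e-g\leq m-d$. Since $V$ and $\overline U$ agree on $[m]$, it follows that $\overline U_i=\overline U_{i+h}$ for all $i\in[d]$. By Lemma~\ref{lem:periods}(1) again, $h$ is a period of $\overline U$. Its multiple $e$ is then a period of $\overline U$, so the pair is confusing.
\end{proof}

\begin{lem}\label{lem:three}
Among any three distinct letters of $\Sigma$, there are two which do not form a confusing pair.
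\end{lem}

\begin{proof}
Suppose that all three pairs from $\{\alpha,\beta,\gamma\}$ are confusing. For each $\lambda\in\{\alpha,\beta,\gamma\}$, choose an irregular period $e_\lambda$ which witnesses this for the pair \emph{not} containing $\lambda$. Name the letters so that $e_\gamma\leq e_\alpha\leq e_\beta$.

For $\mu\in\Sigma$, let $\chi_\mu:\mathbb Z\to\{0,1\}$ be the indicator function of the positions of $\mu$ in $U$. Translation by $e_\lambda$ preserves $\chi_\mu$ for every letter $\mu$ outside the merged pair, and in particular preserves $\chi_\lambda$. It also preserves the sum of the two indicator functions of the merged pair.

If $e_\alpha=e_\beta$, then translation by this number preserves $\chi_\mu$ for all $\mu\neq\gamma$, and hence preserves $U$. This contradicts Lemma~\ref{lem:periods}(2). Therefore
\begin{equation}\label{eqn:difference}
1\leq e_\beta-e_\alpha\leq m-e_\gamma.
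\end{equation}

Since translation by $e_\gamma$ preserves $\chi_\alpha+\chi_\beta$, we may define
$$\varphi(i):=\chi_\alpha(i+e_\gamma)-\chi_\alpha(i)=\chi_\beta(i)-\chi_\beta(i+e_\gamma).$$
The first expression shows that $\varphi$ has period $e_\alpha$, and the second shows that it has period $e_\beta$. Thus it has period $e_\beta-e_\alpha$. Since $e_\gamma$ is a period of $p$, we also have $\varphi(i)=0$ for $1\leq i\leq m-e_\gamma$. By \eqref{eqn:difference}, $\varphi$ vanishes identically. Translation by $e_\gamma$ then preserves every $\chi_\mu$, which again contradicts Lemma~\ref{lem:periods}(2).
\end{proof}

\begin{ex}
Let $p=\mathtt{acbca}$, so that $d=4$ and the only irregular period is $5$. Merging $\mathtt a$ with $\mathtt b$ lowers the least period of $U$ to $2$. This pair is nevertheless not confusing, because $5$ is odd. For $p=\mathtt{acbcac}$, the only irregular period is $6$. In this case $\{\mathtt a,\mathtt b\}$ is confusing, but $\{\mathtt a,\mathtt c\}$ is not.
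\end{ex}

We can now prove the lower bound. The use of an alternating sum to bound the depth of a decision tree is the method of Rivest and Vuillemin \cite{RV}, which was applied to string searching in \cite{rivest,HHS}. Here we choose the sum so that exactly one term survives.

\begin{prop}\label{prop:lower}
If some pair $\{\alpha,\beta\}\subseteq\Sigma$ is not confusing, then $D_p(n)\geq L_p(n)$.
\end{prop}

\begin{proof}
Let $S$ be a set of size $L_p(n)$ which is the support of a partial word with nonzero contribution. Among all such partial words with support $S$, choose $z$ with as few letters in $\Sigma\setminus\{\alpha,\beta\}$ as possible.

For $T\subseteq S$, form a partial word $z^T$ by changing $z$ at every position of $T$, as follows: the letter $\alpha$ becomes $\beta$, and any other letter becomes $\alpha$. Let $x^T\in\Sigma^n$ be obtained from $z^T$ by replacing every blank with $\alpha$. For a function $G$ defined on $\Sigma^n$, put
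$$\Lambda(G):=\sum_{T\subseteq S}(-1)^{|T|}G(x^T).$$
If $G$ does not depend on the letter at some position $i\in S$, then adding or removing $i$ from $T$ is a sign-reversing involution, and so $\Lambda(G)=0$.

We first compute $\Lambda(F)$ using Lemma~\ref{lem:signed}. A partial word $y$ affects this value only if $\kappa(y)\neq0$ and $\supp(y)\supseteq S$. Since $|S|=L_p(n)$, these conditions force $\supp(y)=S$. In that case, $X_y(x^T)=1$ if and only if $y=z^T$. Hence
$$\Lambda(F)=\sum_{T\subseteq S}(-1)^{|T|}\kappa(z^T).$$

Suppose that $\kappa(z^T)\neq0$. By the choice of $z$, every position of $T$ carries the letter $\alpha$ or $\beta$ in $z$. Thus $z$ and $z^T$ become equal when $\alpha$ and $\beta$ are merged. Their components are covered by Lemma~\ref{lem:product}, so Lemma~\ref{lem:separate} gives $z^T=z$. This means $T=\emptyset$. We conclude that $\Lambda(F)=\kappa(z)\neq0$.

Now suppose that some search algorithm has depth less than $|S|$. On $\Sigma^n$, the function $F$ is the sum of the indicator functions of those leaves which report no occurrence. Each of these functions depends on fewer than $|S|$ positions, so $\Lambda$ vanishes on it. This gives $\Lambda(F)=0$, a contradiction.
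\end{proof}

\section{The Formula for Three or More Letters}\label{sec:formula}

Our main result now follows by combining the two bounds.

\begin{thm}[Theorem \ref{thmA}]\label{thm:main}
Suppose that $|\Sigma|\geq3$. Then $D_p(n)=L_p(n)$ for every pattern $p$ and every $n$, and the Boyer--Moore automaton attains this value. For $n\geq m$, it is the largest integer $\ell$ satisfying \eqref{eqn:form} and \eqref{eqn:conditions}.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. The lower bound follows from Lemma~\ref{lem:three} and Proposition~\ref{prop:lower}. The last statement is Corollary~\ref{cor:degree}.
\end{proof}

\begin{ex}
Let $p=\mathtt{ababa}$, as in Example~\ref{ex:ababa}, and suppose that $|\Sigma|\geq3$. Take $s=1$. For $r=0$ we obtain the values $5,7,11,13,17,19,\ldots$ of $\ell$. For $r=1$ we obtain every even number from $10$ on, and for $r=2$ every odd number from $15$ on. Taking $s\geq2$ requires $n\geq11$. Thus
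$$D_p(5)=D_p(6)=5,\qquad D_p(7)=D_p(8)=D_p(9)=7,$$
and $D_p(n)=n$ for all $n\geq10$. The two letters saved when $n=9$ reflect the cancellation in Example~\ref{ex:ababa}.
\end{ex}

\begin{rem}
When the Boyer--Moore automaton reports an occurrence, it reports the leftmost one. Theorem~\ref{thm:main} therefore also gives the exact cost of locating the first occurrence.
\end{rem}

We next describe the behavior of $D_p(n)$ for long texts. A word is \emph{unbordered} if no nonempty proper prefix of it is also a suffix.

\begin{lem}\label{lem:unbordered}
The pattern $p$ has no irregular period if and only if $p=u^k$ for some unbordered word $u$ and some $k\geq1$. In this case, $c=d=|u|$ and $K=k$.
\end{lem}

\begin{proof}
If there is no irregular period, then $d$ divides $m$, and so $p=u^K$ with $|u|=d$. A word of length $0<b<d$ which is both a prefix and a suffix of $u$ would give the irregular period $m-b$. Hence $u$ is unbordered.

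Conversely, let $p=u^k$ with $u$ unbordered, and suppose that $e$ is a period which is not a multiple of $|u|$. The prefix of $p$ of length $m-e$ ends in a nonempty proper prefix of $u$. Since it is also a suffix of $p$, this prefix of $u$ is a suffix of $u$, a contradiction. Thus the periods are exactly the multiples of $|u|$ in $[m]$.
\end{proof}

\begin{thm}[Theorem \ref{thmB}]\label{thm:eventual}
Suppose that $|\Sigma|\geq3$.
\begin{enumerate}
\item If $p$ has an irregular period, then $D_p(n)=c\lfloor n/c\rfloor$ for all $n\geq m(m+1)$.
\item If $p$ has no irregular period and $n\geq m$, then $D_p(n)=n$ if and only if $n$ is congruent to $0$ or $m$ modulo $m+d$.
\end{enumerate}
Consequently, a pattern of length at least $2$ is evasive if and only if $c=1$ and its letters are not all equal.
\end{thm}

\begin{proof}
(1) Every integer of the form \eqref{eqn:form} is a multiple of $c$. As $c$ divides $m(m+1)$, it is enough to show that every multiple $\ell\geq m(m+1)$ of $c$ has this form with $s=1$ and $r\geq K$. The first condition in \eqref{eqn:conditions} then holds automatically.

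The irregular periods generate the finite group $c\mathbb Z/d\mathbb Z$. Each element of this group is a sum of at most $d-1$ of them, because the partial sums of a shortest such expression are distinct. Fix an irregular period $e$, and choose at most $d-1$ irregular periods whose sum $E$ is congruent to $\ell-m-Ke$ modulo $d$. Since $K+d\leq Kd+1\leq m+1$, we have
$$m+Ke+E\leq m(K+d)\leq\ell.$$
Hence $\ell=m+Ke+E+ad$ for some $a\geq0$, as required.

(2) If $\ell=n$, then \eqref{eqn:conditions} forces $s=1$. Since $r=0$, we have $D_p(n)=n$ if and only if $n=m+ad$ with $a$ congruent to $0$ or $1$ modulo $K+1$. The claim follows from the equality $(K+1)d=m+d$.

By (1), a pattern with an irregular period is evasive if and only if $c=1$. Such a pattern has $d>1$, so its letters are not all equal. Now let $p$ have length at least $2$ and no irregular period. Then $m+d\geq3$, so $p$ is not evasive by (2). If in addition $c=1$, then the letters of $p$ are all equal by Lemma~\ref{lem:unbordered}. This proves the last statement.
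\end{proof}

\section{Two Letters}\label{sec:binary}

In this section, $\Sigma=\{0,1\}$. Merging the two letters makes $U$ constant, so Proposition~\ref{prop:lower} applies only when $p$ has no irregular period. For most other patterns, we can use an adversary instead. The adversary follows a covered word and spoils each of its occurrences as late as necessary. Adversaries of this kind go back to \cite{tuza} and are also used in \cite{HHS}. What Proposition~\ref{prop:upper} adds is a matching upper bound for every $n$.

\begin{defn}
A binary pattern $p$ is \emph{rigid} if $d>m/2$ and, for every period $e$ and every $0<t<e$, the word $p_1\cdots p_e$ differs from its cyclic rotation by $t$ in at least five positions.
\end{defn}

\begin{thm}[Theorem \ref{thmC}]\label{thm:binary}
Let $p$ be a binary pattern. Then $D_p(n)\leq L_p(n)$ for all $n$. Equality holds for all $n$ if $p$ is rigid or has no irregular period. The number of patterns of length $m$ which are not rigid is $O(m^62^{m/2})$.
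\end{thm}

\begin{proof}
The inequality is Proposition~\ref{prop:upper}. If there is no irregular period, then equality follows from Proposition~\ref{prop:lower}.

Now let $p$ be rigid. We may assume that $n\geq m$. Take a partial word which attains $\ell:=L_p(n)$ and concatenate its components. This gives a covered word $x$ of length $\ell$. Appending copies of the letter $1-p_m$ to a text creates no new occurrence, so $D_p(n)\geq D_p(\ell)$. It therefore suffices to show that $D_p(\ell)=\ell$.

Let $I_1,\ldots,I_k$ be the occurrences in $x$, from left to right. Every gap exceeds $m/2$. Hence $I_j$ meets no other occurrence except possibly $I_{j-1}$ and $I_{j+1}$, and it has a position which lies in neither of these. Initially, declare each $I_j$ to be \emph{open}. When a position $i$ is read, we answer as follows.
\begin{enumerate}
\item Suppose that $i$ lies in exactly one open window $I_j$, and that every other unread position of $I_j$ lies in a second open window. Then we answer $1-x_i$ and close $I_j$.
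\item In all other cases, we answer $x_i$.
\end{enumerate}
These rules preserve three properties: the answers in each open window agree with $x$, each unread position lies in an open window, and each open window has an unread position which lies in no other open window.

Suppose that an algorithm stops before reading all $\ell$ positions. Continue to answer in any order until a single position $i$ remains. Exactly one window is then open, and the answer $x_i$ would make it an occurrence. Let $y$ be the text obtained by answering $1-x_i$ instead. We claim that $y$ has no occurrence. Both texts are consistent with what the algorithm has read, so the claim implies that the algorithm is incorrect.

The text $y$ differs from $x$ in exactly $k$ positions, namely one position of $I_j$ for each closing of a window $I_j$. Thus no $I_j$ is an occurrence in $y$. Any other window $J$ starts $t$ positions after the start of some $I_j$, where $0<t<e$ and $e$ is the gap between $I_j$ and $I_{j+1}$. The first $e$ letters of $x$ in $J$ form the rotation of $p_1\cdots p_e$ by $t$. By rigidity, $x$ differs from $p$ on $J$ in at least five positions. On the other hand, $J\subseteq I_j\cup I_{j+1}$, so $J$ meets at most the four windows $I_{j-1},\ldots,I_{j+2}$. Hence $y$ differs from $x$ on $J$ in at most four positions, and $J$ is not an occurrence in $y$. This proves the claim.

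It remains to count the patterns which are not rigid. At most $2^{m/2+1}$ patterns have a period of size at most $m/2$. Now fix $0<t<e\leq m$. A pattern with period $e$ is determined by its prefix $w$ of length $e$, which we index by $\mathbb Z/e\mathbb Z$. In turn, $w$ is determined by the set $\{i:w_i\neq w_{i+t}\}$ together with one letter in each of the $\gcd(e,t)\leq m/2$ orbits of translation by $t$. If this set has at most four elements, then there are $O(m^42^{m/2})$ possibilities. Summing over $e$ and $t$ completes the proof.
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether $D_p(n)=L_p(n)$ for every binary pattern. The alternating sum in Proposition~\ref{prop:lower} cannot decide this on its own. For example, let $p=0110$ and $n=16$. The covered words of this length are
$$0110110110110110\qquad\text{and}\qquad0110011001100110,$$
with contributions $-1$ and $1$, respectively. Thus $L_p(16)=16$. However, these words differ in an even number of positions, and so $\Lambda(F)=0$.
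\end{rem}

\end{document}
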